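# Equation discovery from one finite trajectory: Exact identifiability, sharp stability and minimax rates for symmetry-informed characteristic curves

Claude

*Autonomous unpublished manuscript*

## Abstract

Equation discovery based on characteristic curves (CCs) infers the damping curve $f_1$ and the stiffness curve $f_2$ in $\ddot x+f_1(\dot x)+f_2(x)=F_{ext}(t)$ from a measured motion. Gonzalez (2026) argued that this decomposition is unique, and found numerically that parity constraints roughly halve the error. The uniqueness argument requires data that fill a region of the phase plane, and its conclusion can fail on a trajectory. We give a theory for a single finite trajectory, assuming that the damping is odd. The damping is determined exactly up to the largest speed attained at a position that is visited twice. This gives a necessary and sufficient condition for recovering both curves. The condition covers discontinuous friction and is met by one out-and-back motion. For curves with $s$ bounded derivatives, we prove a stability estimate with the sharp exponent $s/(s+1)$ and with constants independent of the shape of the trajectory. From $n$ noisy force samples on a nondegenerate trajectory, both curves can be estimated with root-mean-square error (RMSE) of order $n^{-s/(2s+1)}(\log n)^{(s+1)/(2s+1)}$. For a short motion around one smooth reversal, this is the pointwise minimax rate, including the logarithm. Without the symmetry, the same data admit no consistent estimator.

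## 1. Introduction

### 1.1. Background

Reading constitutive laws from measured forces and states goes back at least to the restoring-force method of Masri and Caughey [1]. The CC formalism [2–4] fixes the structure of the equation and learns its univariate ingredients with neural networks, sparse regression or symbolic regression. For the family

$$\ddot x+f_1(\dot x)+f_2(x)=F_{ext}(t),\tag{1}$$

Ref. [3] derives uniqueness up to an additive constant. It also shows, on Duffing and stick-slip benchmarks, that symmetry constraints reduce the error by a roughly constant factor.

Two questions remain open.

i) *What does one record determine?* The derivation in Ref. [3] varies $\dot x$ at fixed $x$, which is not possible along a curve. Other identifiability results concern different settings.

- Unrestricted continuous vector fields require a dense trajectory, and analytic ones rely on analytic continuation [5].
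- The one-experiment zero-one law of Ref. [6] concerns finite analytic dictionaries and noiseless data.
- The differential-algebraic theory of unknown functions in Ref. [7] allows arbitrary amounts of noiseless data.
- Ref. [8] studies how equivariance shortens the trajectory needed for identification.
- Ref. [9] uses levels crossed with different slopes to identify the coefficients of linear oscillators from video.

None of these decides whether a given finite record determines two nonparametric CCs.

ii) *How accurately can the two curves be separated?* The noise analysis of Ref. [3] bounds the error at the training inputs, and it assumes stability in the case of nonlinear estimators. Equation (1) is an additive regression model. The classical rates for additive components [10,11] assume that the covariates have a joint density. Here they lie on a curve, where exact confounding, or concurvity [12], can occur.

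### 1.2. Our contribution

We answer both questions for odd damping, one of the two parity priors of Ref. [3].

- Theorem 1 describes exactly what a record leaves undetermined.
- Theorem 2 converts the force error of any fit into errors of the individual curves.
- Theorem 3 gives a rate under noise and a matching lower bound.

Several ingredients are classical. Cancelling a position-dependent force by comparing forward and backward passes is standard practice in friction measurement. Chains of horizontal and vertical segments underlie John's study of the wave equation [13] and the theory of sums of univariate functions [14]. The equation $u(w)+u(\psi(w))=G(w)$ was studied by Kuczma [15]. We also use de la Vallée Poussin's alternation argument [16], a theorem of Takens [17], and the duality between stability and linear estimation [18]. To our knowledge, the new elements are the descent construction for an arbitrary trajectory, the resulting criterion and stability bounds, and the minimax rate.

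Section 2 sets up the problem, and Section 3 states the results and applies them to the two benchmarks. Sections 4 and 5 contain the discussion and conclusions. The proofs are in Appendices A–C.

## 2. Methodology

### 2.1. Records and admissible models

A *record* is a nonconstant motion $x\in C^1[0,T]$. Its velocity is $v=\dot x$, its range is $\mathcal X=x([0,T])$, and its top speed is $V=\max|v|$. The noiseless data are the values of $F_{ext}-\ddot x$ at all *moving times*, meaning times with $v(t)\ne0$. Equation (1) is not imposed at rest, so sticking is allowed.

A model is *admissible* if $f_2$ is continuous on $\mathcal X$ and

$$f_1(v)=\operatorname{sign}(v)\,g(|v|),$$

where $g$ has a finite right-hand limit at every point of $[0,V)$. We set $g(0)=g(0+)$. A nonzero value of $g(0)$ represents Coulomb friction.

For two admissible models, let $\delta$ be the difference of their functions $g$, and let $\delta_2$ be the difference of their stiffness curves. Their forces differ by

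$$R(t)=\operatorname{sign}(v(t))\,\delta(|v(t)|)+\delta_2(x(t)),\qquad \varepsilon=\sup_{v(t)\neq0}|R(t)|.\tag{2}$$

The models are indistinguishable on the record exactly when $\varepsilon=0$.

### 2.2. The return speed

We define the *return speed*

$$W=\sup\{|v(t)|:\ x(t')=x(t)\text{ for some }t'\ne t\},\tag{3}$$

with $W=0$ if no position is repeated. It is computed from the motion alone. The intermediate value theorem gives two useful facts.

i) $W>0$ if and only if the velocity takes both signs.

ii) $W=V$ if $x(0)=x(T)$, or if the top speed is attained outside the closed interval between $x(0)$ and $x(T)$.

### 2.3. Noise model

As in the main analysis of Ref. [3], the motion is known and the force is noisy. At the moving times among $t_i=iT/n$, $1\le i\le n$, we observe

$$Y_i=f_1(v(t_i))+f_2(x(t_i))+\sigma e_i,\tag{4}$$

where $\sigma>0$ and the $e_i$ are independent standard normal variables. No parametric form of the clean force is assumed.

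Fix an integer $s\ge1$. For $f=(g,f_2)\in W^{s,\infty}[0,V]\times W^{s,\infty}(\mathcal X)$, let $\|f\|_s$ be the largest supremum norm among the derivatives of orders $0,\dots,s$. The model class is $\mathcal F=\{\|f\|_s\le L\}$, with $L>0$.

A record is *piecewise smooth* if $[0,T]$ splits into finitely many closed intervals on which $x$ is $C^\infty$, each of one of two kinds. On a stick interval, $v\equiv0$. On a slip interval, $v$ has no interior zero. Such a record is *nondegenerate* if the following two conditions hold.

**(N1)** It contains at least one reversal of one of these types:

- (a) *Smooth reversal.* The motion is $C^\infty$ near an interior time $t_*$, with $v(t_*)=0$, $\ddot x(t_*)\ne0$ and $\dddot x(t_*)\ne0$.
- (b) *Coulomb reversal.* Two slip intervals of opposite direction are adjacent or are separated only by sticking. Their one-sided accelerations at the turning position have different absolute values.

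**(N2)** If $x(t)=x(t')$ and $v(t)=-v(t')\ne0$, then $\ddot x(t)\ne\ddot x(t')$.

Condition (N2) says that the phase curve meets its mirror image transversally away from the axis $v=0$.

## 3. Results

### 3.1. Uniqueness

We first show that, without oddness, uniqueness up to a constant can fail on a record. Write $\delta_1$ for a change in $f_1$.

i) Suppose that $v$ is strictly monotone, as it is near a smooth reversal. Then $x=X(v)$ along the record. Any continuous $\delta_2$ is cancelled by $\delta_1=-\delta_2\circ X$.

ii) Suppose that $x=A\cos\Omega t$, for any length of time. For every continuous $G$, the changes $\delta_1(v)=G(v^2/\Omega^2)$ and $\delta_2(x)=-G(A^2-x^2)$ cancel.

Both ambiguities are infinite-dimensional. For odd damping, the situation is described completely by the next result.

**Theorem 1 (exact identifiability).** *Consider any record.*

*i) Two indistinguishable admissible models have the same damping at all speeds in $(0,W]$. They have the same stiffness at $x(t)$ whenever $0<|v(t)|\le W$.*

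*ii) For every continuous $\delta$ on $[0,V]$ that vanishes on $[0,W]$, there is a continuous $\delta_2$ with $R\equiv0$.*

*Consequently, the record determines both curves on the visited ranges if and only if $W=V$.*

No normalization constant is needed. Every record with $x(0)=x(T)$ determines both curves, however short it is. In particular, so does one period of any nonconstant periodic response.

### 3.2. Stability

We say that $\delta$ has at most $q$ sign changes if there are no $q+2$ ordered points at which it takes nonzero values of alternating sign.

**Theorem 2 (stability on every record).** *Let $W>0$, and consider two admissible models.*

*i) If $\delta$ has at most $q$ sign changes on $[0,W]$, then*

$$\sup_{[0,W]}|\delta|\le2(q+1)\,\varepsilon.\tag{5}$$

*ii) If $\delta\in W^{s,\infty}[0,W]$ and $|\delta^{(s)}|\le B$, then for every integer $m\ge1$,*

$$\sup_{[0,W]}|\delta|\le2sm\,\varepsilon+\frac{2B}{s!}\Big(\frac{W}{4m}\Big)^s.\tag{6}$$

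*In particular, $\sup_{[0,W]}|\delta|\le C_s\big[\varepsilon+(BW^s)^{1/(s+1)}\varepsilon^{s/(s+1)}\big]$.*

*iii) If $W=V$, then $\sup_{\mathcal X}|\delta_2|\le\varepsilon+\sup_{[0,V]}|\delta|$.*

*Neither the linear growth in $q$ nor the exponent $s/(s+1)$ can be improved uniformly over records. This remains true for uniformly smooth records and bounded $\|(\delta,\delta_2)\|_s$.*

The theorem applies to any admissible fit, regardless of the algorithm that produced it. For example, suppose that the force is measured within $\eta$ and fitted within $\rho$ at all moving times. Then $\varepsilon\le\eta+\rho$.

### 3.3. RMSE scaling under additive noise

Define

$$\rho_n=n^{-s/(2s+1)}(\log n)^{(s+1)/(2s+1)}.$$

**Theorem 3 (minimax rate).** *In model (4), the following statements hold for all large $n$. The constants do not depend on $n$.*

*i) Suppose that the record is nondegenerate and $W=V$. Then there are estimators, linear in the $Y_i$, such that*

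$$\sup_{f\in\mathcal F}\Big[\sup_{w\in[0,V]}\mathbb E|\hat g(w)-g(w)|^2+\sup_{p\in\mathcal X}\mathbb E|\hat f_2(p)-f_2(p)|^2\Big]\le C\rho_n^2.\tag{7}$$

*ii) Suppose that the record is a sufficiently short excursion around a smooth reversal, with $x(0)=x(T)$. Then (i) applies, and for each fixed $w\in(0,V]$,*

$$\inf_{\hat g}\ \sup_{f\in\mathcal F}\mathbb E|\hat g(w)-g(w)|^2\ge c\rho_n^2,\tag{8}$$

*where the infimum is over all estimators. The same lower bound holds for $f_2$ at each fixed position other than the turning point.*

*iii) For every piecewise smooth record with $W=V$, degenerate or not, (7) holds with $\rho_n$ replaced by $n^{-s^2/((s+1)(2s+1))}$.*

The classical pointwise rate for a single unknown curve is $n^{-s/(2s+1)}$ [19]. Separating two curves on a nondegenerate record therefore costs at most a logarithmic factor. On the records of part (ii), that cost cannot be avoided. The bound (7) also controls the grid-averaged RMSE used in Ref. [3].

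### 3.4. Example 1: Duffing oscillator

Take $f_1(v)=c_0v$ and $f_2(x)=\alpha x+\beta x^3$. At a reversal, $\dddot x=\dot F_{ext}-c_0\ddot x$. Condition (N1a) therefore holds unless $\ddot x=0$ or $\dot F_{ext}=c_0\ddot x$ there.

The symmetric sparse-regression variant of Ref. [3] uses the powers $v,v^3,\dots,v^9$. Its damping error has the form $\delta(w)=wP(w^2)$ with $\deg P\le4$, so $q\le4$. On every record with $W=V$, chaotic or not, Theorem 2 gives

$$\sup|\delta|\le10\,\varepsilon,\qquad\sup|\delta_2|\le11\,\varepsilon.$$

These bounds hold for any continuous representation of the stiffness, including a neural network.

### 3.5. Example 2: dry friction (stick-slip)

Take $f_1(v)=c_0v+\mu N\operatorname{sign}(v)$ and $f_2(x)=kx$. Then $g(w)=\mu N+c_0w$ is smooth, so the jump in $f_1$ does not lower the exponent $s$. If $g$ is fitted by a polynomial of degree $d\ge1$, then (5) holds with the constant $2(d+1)$.

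At a reversal without sticking, put $P=|F_{ext}-kx|$. The accelerations before and after the reversal have magnitudes $P+\mu N$ and $P-\mu N$. Hence (N1b) holds automatically when $\mu N>0$.

## 4. Discussion

i) *The role of symmetry.* On the excursions of Theorem 3(ii), the first example of Section 3.1 gives distinct smooth models with identical data distributions. Without oddness, the minimax risk therefore does not tend to zero. With oddness, it is of order $\rho_n$. The gain from the prior is thus unbounded on these records.

ii) *Which parity matters.* In the same example, $\delta_2$ may be chosen odd, so oddness of the stiffness alone does not restore uniqueness. If both curves are assumed odd, all our uniqueness statements and upper bounds still apply. The necessity of $W=V$ and the lower bound (8) persist when $0\notin\mathcal X$.

iii) *Origin of the logarithm.* The damping at a given speed is linked to the turning point by a chain of decreasing speeds. Near a smooth reversal, each halving of the speed contributes the same bias and the same variance. About $\log n$ halvings can be resolved.

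iv) *Scope.* We assume a known mass, exact states and exact oddness. Theorem 3 concerns estimators that use $s$, $L$ and $\sigma$, and it makes no claim about the convergence of network training. The lower bound is proved for short excursions and an unknown clean force. Richer records may remove the logarithm. No numerical experiments are reported, and we have not checked the hypotheses on the particular simulated records of Ref. [3].

## 5. Conclusions

For odd damping, one finite trajectory determines both CCs exactly when its top speed occurs at a position that is visited twice. The recovery is stable, with explicit constants and a sharp exponent. On nondegenerate records it achieves the one-dimensional statistical rate up to a power of $\log n$, and that power is optimal for a short excursion around one smooth reversal.

## Appendix A. Uniqueness on a finite record

### A.1. The descent map

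**Lemma 1.** *Let $W>0$. There is a map $\psi:[0,W]\to[0,W]$, depending only on the record, with $\psi(w)\le w$ and the following property. For each $w>0$ there are times $t,t'$ with $x(t)=x(t')$, $|v(t)|=w$ and $|v(t')|=\psi(w)$, such that*

$$|\delta(w)+\delta(\psi(w))|=|R(t)-R(t')|\tag{A.1}$$

*for any two admissible models. If $v(t')=0$, then $R(t')$ denotes a limit along moving times between $t$ and $t'$. Moreover,*

$$|\delta(w)+\delta(\psi(w))|\le2\varepsilon\qquad(0\le w\le W).\tag{A.2}$$

*Proof.* For $w>0$, let

$$\mathcal P_w=\{(t_1,t_2):\ t_1<t_2,\ x(t_1)=x(t_2),\ \max(|v(t_1)|,|v(t_2)|)\ge w\}.$$

By Rolle's theorem, $v$ vanishes between $t_1$ and $t_2$. Since $v$ is uniformly continuous, $t_2-t_1$ is bounded below on $\mathcal P_w$. Hence $\mathcal P_w$ is compact. These sets are nested and are nonempty for $w<W$, so $\mathcal P_W$ is nonempty as well.

Choose a pair in $\mathcal P_w$ that minimizes $t_2-t_1$, and put $p=x(t_1)$. The position $p$ is not visited in between, since an intermediate visit and the faster endpoint would form a shorter pair. Suppose that $x>p$ on $(t_1,t_2)$; the other case is symmetric. Then $v(t_1)\ge0\ge v(t_2)$.

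Suppose that $v(t_1)>w$. At a slightly later time, the velocity still exceeds $w$ and the position exceeds $p$. That position is visited again before $t_2$, which gives a shorter pair. The same argument applies at $t_2$. Hence the larger endpoint speed equals $w$. Define $\psi(w)$ to be the other endpoint speed.

If both speeds are positive, the directions are opposite. Subtracting the two values of (2) cancels $\delta_2(p)$ and gives (A.1).

If $v(t_2)=0$, the mean value theorem gives times $\tau\uparrow t_2$ with $v(\tau)<0$. Along them, $R(\tau)\to-\delta(0)+\delta_2(p)$, which again gives (A.1). The case $v(t_1)=0$ is analogous.

This proves (A.2) for $w>0$. Set $\psi(0)=0$. Letting $w\downarrow0$ gives $|\delta(0)|\le\varepsilon$, which is (A.2) at zero. ∎

For $w_0\in[0,W]$, define the nonincreasing *chain* $w_{j+1}=\psi(w_j)$. By (A.2),

$$|\delta(w_j)-(-1)^j\delta(w_0)|\le2j\varepsilon.\tag{A.3}$$

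### A.2. Proof of Theorem 1

i) Let $\varepsilon=0$ and $W>0$. Then $\delta(w_j)=(-1)^j\delta(w_0)$. The chain is either eventually constant or strictly decreasing. In both cases $\delta(w_j)$ converges, because $\delta$ has right-hand limits. Hence $\delta(w_0)=0$. The statement about the stiffness now follows from (2).

ii) The function $u(t)=-\operatorname{sign}(v(t))\,\delta(|v(t)|)$ is continuous, since $\delta(0)=0$. It vanishes at every time whose position is repeated, because the speed there is at most $W$. Thus $\delta_2(x(t))=u(t)$ defines a function on $\mathcal X$. This function is continuous, because $x:[0,T]\to\mathcal X$ is a quotient map. By construction, $R\equiv0$.

If $W<V$, part (ii) gives distinct indistinguishable models. If $W=V$, part (i) gives $\delta=0$, and $\delta_2=0$ at all positions occupied at moving times. These positions are dense in $\mathcal X$ by the mean value theorem, so $\delta_2\equiv0$. ∎

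## Appendix B. Stability

### B.1. Alternation

**Lemma 2.** *Let $u\in W^{s,\infty}$ on an interval containing $p_0\ge p_1\ge\dots\ge p_s$, with $p_0-p_s\le\ell$. If $|u(p_i)+u(p_{i+1})|\le2\varepsilon$ for $0\le i<s$, then*

$$|u(p_0)|\le2s\varepsilon+\frac2{s!}\Big(\frac\ell4\Big)^s\|u^{(s)}\|_\infty.$$

*Proof.* We have $|u(p_i)-(-1)^iu(p_0)|\le2i\varepsilon$. If $p_i=p_{i+1}$ for some $i$, then $|u(p_i)|\le\varepsilon$ and the claim follows.

Otherwise, consider the divided difference $\sum_i a_iu(p_i)$, where $a_i=\prod_{k\ne i}(p_i-p_k)^{-1}$. Its absolute value is at most $\|u^{(s)}\|_\infty/s!$, and $a_i$ has sign $(-1)^i$. Therefore

$$\big(|u(p_0)|-2s\varepsilon\big)\sum_i|a_i|\le\|u^{(s)}\|_\infty/s!.$$

The monic Chebyshev polynomial of degree $s$ on $[p_s,p_0]$ has divided difference $1$ and supremum norm at most $2(\ell/4)^s$. Hence $\sum_i|a_i|\ge(4/\ell)^s/2$, and the claim follows. ∎

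### B.2. Proof of Theorem 2

i) If $|\delta(w_0)|>2(q+1)\varepsilon$, then by (A.3) the values $\delta(w_0),\dots,\delta(w_{q+1})$ are nonzero and alternate in sign. This contradicts the hypothesis.

ii) The chain descends by at most $W$ in total. Hence some $k\in\{0,\dots,m-1\}$ satisfies $w_{sk}-w_{s(k+1)}\le W/m$. Apply Lemma 2 to this block and (A.3) to the preceding $sk$ steps. This gives (6).

For $\varepsilon>0$, take $m=\max\{1,\lceil(BW^s/\varepsilon)^{1/(s+1)}\rceil\}$ to obtain the last bound. For $\varepsilon=0$, let $m\to\infty$.

iii) This follows from (2) and the density of the positions occupied at moving times.

*Sharpness.* Let $h$ be small, with $1/h$ an integer. Fix a smooth function $\gamma$ that equals $0$ on $[0,1/8]$ and $1$ on $[1/4,1]$, with $0\le\gamma\le1$. Put $\psi_h(w)=w-h\gamma(w)$, and define

$$X(w)=X(-\psi_h(w))=-w^2/2\qquad(0\le w\le1).$$

The function $X'(v)/v$ is smooth and negative. The time parametrization $dt/dv=X'(v)/v$ therefore defines a record $x=X(v)$ with $W=V=1$. As $h\to0$, these records converge smoothly to a motion with constant acceleration.

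Fix a smooth $\chi_0\ge0$ that vanishes for $w\le1/2$ and satisfies $\chi_0(1)=1$. Set

$$\delta(w)=h^s\chi_0(w)\cos(\pi w/h),\qquad\delta_2(-w^2/2)=-\delta(w).$$

Then $\|(\delta,\delta_2)\|_s\le C$ and $|\delta(1)|=h^s$, and $\delta$ has at most $q=1/h$ sign changes.

For $v>0$ we have $R=0$. At $v=-\psi_h(w)$,

$$|R|=|\delta(w)+\delta(\psi_h(w))|\le h^s|\chi_0(w)-\chi_0(w-h)|\le Ch^{s+1}.$$

Thus $\sup|\delta|\ge c\,\varepsilon^{s/(s+1)}$ and $\sup|\delta|\ge c\,q\varepsilon$. ∎

## Appendix C. Rates under additive noise

In this appendix, constants depend only on the record and on $s$. In risk bounds they may also depend on $L$, $\sigma$ and, for the lower bound, the target point. We write $\Lambda=\|(\delta,\delta_2)\|_s$, and $\|R\|_2$ denotes the $L^2$ norm over the slip intervals.

We use two standard inequalities on an interval $I$ of length $b$. Both follow from Taylor's formula and the equivalence of norms on polynomials of degree below $s$:

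$$\sup_I|u|\le C\big(b^{-1/2}\|u\|_{L^2(I)}+b^s\|u^{(s)}\|_{L^\infty(I)}\big),\tag{C.1}$$

$$\sup_I|u^{(i)}|\le C\big(b^{-i}\sup_I|u|+b^{s-i}\|u^{(s)}\|_{L^\infty(I)}\big),\qquad 0\le i\le s.\tag{C.2}$$

On each closed slip interval, $R$ extends to a function with $|R^{(s)}|\le C\Lambda$. For small $h$, each time $t$ in a slip interval lies in a subinterval $I_t$ of length $h$. Hence

$$|R(t)|\le C\big(h^{-1/2}\|R\|_{L^2(I_t)}+h^s\Lambda\big).\tag{C.3}$$

The upper bound rests on the following estimate.

**Proposition 1.** *Suppose that the record is nondegenerate and $W=V$. For all small $h>0$, with $K=\log(1/h)$,*

$$\sup|\delta|+\sup|\delta_2|\le CQ,\qquad Q:=\sqrt{K/h}\,\|R\|_2+Kh^s\Lambda.\tag{C.4}$$

By (C.3), $\varepsilon\le CQ$. By Theorem 2(iii), it therefore suffices to bound $\delta$. We do this in Sections C.1–C.3.

### C.1. Coordinates at a smooth reversal

Assume (N1a). Replacing $x$ by $-x$ if necessary, we may suppose that $\dddot x(t_*)>0$. Write $a=\ddot x(t_*)$. Let $\theta(v)$ be the time near $t_*$ at which the velocity is $v$, and let $X(v)=x(\theta(v))$. Since $X'(v)=v/\ddot x(\theta(v))$,

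$$X(v)-X(0)=\frac{v^2}{2a}-\frac{\dddot x(t_*)}{3a^3}v^3+O(v^4).$$

By the Morse lemma, there is a smooth germ $\varphi$ with $\varphi'(0)=1$ and $X(-\varphi(w))=X(w)$. Comparing the expansions gives

$$\varphi(w)=w-\kappa w^2+O(w^3),\qquad\kappa=\frac{2\dddot x(t_*)}{3a^2}>0.$$

We use the following theorem of Takens [17]. A $C^\infty$ germ at $0\in\mathbb R$ that is tangent to the identity, but not to infinite order, is the time-one map of a $C^\infty$ vector field near $0$.

Thus $\varphi$ is the time-one map of $w'=-\xi(w)$, where $\xi$ is smooth and $\xi(w)=\kappa w^2+O(w^3)$. For a small $\omega>0$ and $0<w\le\omega$, define

$$z(w)=1+\int_w^\omega\frac{du}{\xi(u)},\qquad y=|X(w)-X(0)|.$$

Then

$$z(\varphi(w))=z(w)+1,\qquad w\asymp z^{-1},\qquad y\asymp z^{-2},\qquad|dw/dz|\asymp z^{-2}.$$

Each application of $d/dz=-\xi\,d/dw$ raises the order of vanishing at $w=0$ by at least one. Each application of $d/dw$ raises the order of a pole by at most one, and each application of $d/dy$ by at most two. Hence, for $m\ge1$,

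$$\Big|\frac{d^my}{dz^m}\Big|\le Cz^{-2-m},\qquad\Big|\frac{d^mz}{dw^m}\Big|+\Big|\frac{d^mz}{dy^m}\Big|\le Cz^{1+2m}.\tag{C.5}$$

### C.2. Low speeds at a smooth reversal

For $z\ge1$, put $D(z)=\delta_2(X(w(z)))$, and let $M=\sup|D|$. With $u=w(z+1)$, we have $X(w(z))=X(-u)$. The damping terms at velocities $u$ and $-u$ cancel, so

$$H(z):=D(z)+D(z+1)=R(\theta(-u))+R(\theta(u)).\tag{C.6}$$

Apply (C.2) to $\delta_2$ between the turning point and the position at distance $y\asymp z^{-2}$ from it. The chain rule and (C.5) then give

$$|D^{(s)}(z)|\le C\sum_{i=1}^s\big(z^{2i}M+z^{-2(s-i)}\Lambda\big)z^{-2i-s}\le C\big(z^{-s}M+z^{-3s}\Lambda\big).\tag{C.7}$$

Let $Z=h^{-1/3}$.

*Case $z>Z$.* By (C.5), the positions corresponding to $z,z+1,\dots,z+s$ span a length of at most $Ch$. Also, $|H|\le2\varepsilon$. Lemma 2, applied to $\delta_2$ as a function of $y$, yields $|D(z)|\le CQ$.

*Case $1\le z\le Z$.* Put $N=\lceil z\rceil$, $b=hz^3\le1$ and $I=[z,z+b]$. On $I$, consider

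$$S(\zeta)=D(\zeta)-(-1)^ND(\zeta+N)=\sum_{i=0}^{N-1}(-1)^iH(\zeta+i).$$

The intervals $I+i$, $0\le i<N$, have disjoint interiors and lie in $[z,z+N]$. By the Cauchy–Schwarz inequality and a change of variables in (C.6),

$$\|S\|_{L^2(I)}\le\sqrt N\,\|H\|_{L^2(z,z+N)}\le Cz^{3/2}\|R\|_{L^2(E_z)},$$

where $E_z=\{\theta(\pm w(\zeta+1)):z\le\zeta\le z+N\}$.

Apply (C.1) to $S$, bounding $S^{(s)}$ by means of its first expression and (C.7). This gives

$$|D(z)|\le|D(z+N)|+C\big[h^{-1/2}\|R\|_{L^2(E_z)}+h^s\Lambda+(hz^2)^sM\big].\tag{C.8}$$

Iterate the map $z\mapsto z+\lceil z\rceil$ until $Z$ is exceeded. Each step at least doubles $z$, so there are at most $CK$ steps. The corresponding sets $E_z$ overlap only at endpoints. By the Cauchy–Schwarz inequality, the first two terms in the bracket of (C.8) sum to at most $CQ$. The third terms are dominated by a geometric series and sum to at most $C(hZ^2)^sM=Ch^{s/3}M$.

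Combining the two cases gives $M\le CQ+Ch^{s/3}M$. Hence $M\le CQ$ for small $h$. Since $\delta(w)=R(\theta(w))-D(z(w))$, we obtain

$$\sup_{[0,\omega]}|\delta|\le CQ.\tag{C.9}$$

### C.3. All remaining speeds

*Size of the steps.* Fix a small $\omega>0$. On the compact set $\{(t,t'):|v(t)|\ge\omega\}$, consider

$$\Phi(t,t')=\big(x(t)-x(t'),\ v(t)+v(t')\big).$$

Near a zero, $\Phi$ is smooth. Its Jacobian determinant at that zero is $v(t)\,[\ddot x(t')-\ddot x(t)]$, which is nonzero by (N2). The zeros are therefore finite in number. By compactness, $|\Phi|$ is at least a constant times the distance to the zero set, or at least a positive constant if that set is empty.

Let $\mathcal S$ consist of $0$ and the speeds at these zeros. The pair of Lemma 1 satisfies $|\Phi|=w-\psi(w)$, and $v$ is Lipschitz. Hence

$$w-\psi(w)\ge c\operatorname{dist}(w,\mathcal S)\qquad(\omega\le w\le W).\tag{C.10}$$

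Under (N1a), put $\omega_*=\omega$, with $\omega$ as in Section C.1.

Otherwise (N1b) holds. Let $x_*$ be the turning position. On each side of the reversal, $v^2/(2|x-x_*|)$ tends to the absolute value of the one-sided acceleration. The ratio of the slower to the faster speed at a common position therefore tends to a number below one. For small $\omega$, use these pairs to redefine $\psi$ on $(0,\omega]$, so that $\psi(w)\le\lambda w$ with $\lambda<1$. Relations (A.1) and (A.2) remain valid, and (C.10) extends to $[0,W]$. In this case, put $\omega_*=0$.

*Length of the chain.* Start at any $w_0\in[0,W]$. Let $J$ be the first index such that $w_J\le\omega_*$ or $w_J-w_{J+s}\le h$. Then $|\delta(w_J)|\le CQ$, by (C.9), by the bound $|\delta(0)|\le\varepsilon$, or by Lemma 2. Before this index,

$$w_{j+s}<w_j-h\qquad(j<J).\tag{C.11}$$

By (C.11), at most $2s|\mathcal S|$ of the points $w_j$, $j<J$, lie within $h$ of $\mathcal S$.

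For $i\ge0$, the set $\{2^ih<\operatorname{dist}(w,\mathcal S)\le2^{i+1}h\}$ is covered by $2|\mathcal S|$ intervals of length $2^ih$. By (C.10), each step starting in this set has length at least $c2^ih$. The set therefore contains at most $2|\mathcal S|(1+1/c)$ of the points. There are at most $CK$ relevant values of $i$, so $J\le CK$.

*Summation.* Let $\tau_j,\tau_j'$ be the pair of times used in step $j$. Their speeds are $w_j$ and $w_{j+1}$. If $I_{\tau_j}$ meets $I_{\tau_k}$, then $|w_j-w_k|\le Ch$, and (C.11) gives $|j-k|\le C$. The windows $I_{\tau_j}$ thus have bounded overlap, and the same argument applies to the windows $I_{\tau_j'}$.

By (A.1), (C.3) and the Cauchy–Schwarz inequality,

$$|\delta(w_0)|\le|\delta(w_J)|+\sum_{j<J}\big(|R(\tau_j)|+|R(\tau_j')|\big)\le CQ.$$

This proves Proposition 1. ∎

### C.4. Proof of Theorem 3(i) and (iii)

Let $\mathcal Af$ be the vector of noiseless observations of $f$ in (4), and let $|\cdot|$ denote the Euclidean norm. Cover each slip interval, with bounded overlap, by intervals of length $O(1/n)$ that contain $s$ consecutive moving sample times. Polynomial interpolation on each of them gives

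$$\|R\|_2\le C\big(n^{-1/2}|\mathcal A(\delta,\delta_2)|+n^{-s}\Lambda\big).\tag{C.12}$$

Take $h=(n\log n)^{-1/(2s+1)}$. Then $K\asymp\log n$ and

$$\sqrt{K/(nh)}\asymp Kh^s\asymp\rho_n.$$

Let $\ell(f)$ be the value of $g$ or of $f_2$ at a given point. Since $n^{-s}\le n^{-1/2}$, inequalities (C.4) and (C.12) imply

$$|\ell(f)|\le C\rho_n\big(|\mathcal Af|+\|f\|_s\big)\tag{C.13}$$

for all $f$. The constant does not depend on the point.

By the Hahn–Banach theorem, the functional $(\mathcal Af,f)\mapsto\ell(f)$ extends to the whole product space with the same bound. Hence there is a vector $\mathbf a$ such that

$$|\mathbf a|\le C\rho_n,\qquad|\ell(f)-\mathbf a\cdot\mathcal Af|\le C\rho_n\|f\|_s.$$

On $\mathcal F$, the estimator $\mathbf a\cdot Y$ has bias at most $CL\rho_n$ and variance at most $C\sigma^2\rho_n^2$. This proves (i). Weights that do at least as well are obtained from the convex problem

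$$\min_{\mathbf a}\Big\{\sigma^2|\mathbf a|^2+\sup_{f\in\mathcal F}|\ell(f)-\mathbf a\cdot\mathcal Af|^2\Big\}.$$

For (iii), combine Theorem 2 with (C.3) to obtain

$$\sup|\delta|+\sup|\delta_2|\le C\big[mh^{-1/2}\|R\|_2+(mh^s+m^{-s})\Lambda\big].$$

Take $h=n^{-1/(2s+1)}$ and $m=\lceil n^{s/((s+1)(2s+1))}\rceil$. With (C.12), this gives (C.13) with $n^{-s^2/((s+1)(2s+1))}$ in place of $\rho_n$. The same duality argument completes the proof. ∎

### C.5. Proof of Theorem 3(ii)

We use the coordinates of Section C.1. The record runs between $\theta(V)$ and $\theta(-\varphi(V))$, with $V\le\omega$. It has $W=V$. Condition (N2) is vacuous, because $\varphi(w)<w$ for $0<w\le\omega$. Hence part (i) applies.

Fix the target speed $w_*\in(0,V]$, and put $z_*=z(w_*)$. Keep $h=(n\log n)^{-1/(2s+1)}$, so that $nh\ge1$ for large $n$.

*The perturbation.* Choose smooth functions $\beta$ and $\chi$ with values in $[0,1]$. The function $\beta$ is supported in $(-1/2,1/2)$, with $\beta(0)=1$. The function $\chi$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

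Let $\mathcal N$ be the set of powers of two in $[z_*+1,h^{-1/3}]$, so that $|\mathcal N|\asymp K$. For $N\in\mathcal N$, put $b_N=hN^3\le1$ and

$$A_N(z)=\sum_{k\in\mathbb Z}(-1)^k\beta\Big(\frac{z-z_*-k}{b_N}\Big),\qquad D_N(z)=h^s\chi(z/N)A_N(z).$$

Then $A_N(z+1)=-A_N(z)$ and $A_N(z_*)=1$. With $D=\sum_{N\in\mathcal N}D_N$, define

$$\delta(w)=-D(z(w)),\qquad\delta_2(X(w))=D(z(w)).$$

Both functions vanish near the turning point. Moreover,

$$|\delta(w_*)|=|\delta_2(X(w_*))|=|\mathcal N|h^s\asymp\rho_n.\tag{C.14}$$

*Smoothness.* We have $|D_N^{(i)}|\le Ch^sb_N^{-i}$. For $1\le m\le s$, the chain rule and (C.5) bound the $m$-th derivative of $D_N$, with respect to either $w$ or $y$, by

$$Ch^s\sum_{i=1}^mb_N^{-i}z^{i+2m}\le Ch^s(z^3/b_N)^m=Ch^{s-m}(z/N)^{3m}.$$

Only the terms with $N\ge z/2$ are nonzero. Summing over these powers of two gives a uniform bound. Also, $|D|\le CKh^s\le C$. Hence $\|(\delta,\delta_2)\|_s\le C$.

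*Effect on the data.* For $v>0$ we have $R=0$. At the time $\theta(-\varphi(w))$, with $z=z(w)$,

$$R=D(z)+D(z+1)=\sum_{N\in\mathcal N}H_N(z),\qquad H_N(z)=h^s\Big[\chi\Big(\frac zN\Big)-\chi\Big(\frac{z+1}N\Big)\Big]A_N(z).$$

We have $|H_N|\le Ch^s/N$. The support of $H_N$ lies in $[N-1,2N]$, so at most three terms are nonzero at any $z$.

This support is covered by at most $CN$ intervals of length at most $b_N$. Since $|dt/dz|\asymp N^{-2}$ there, each interval corresponds to a time span of at most $ChN$. It therefore contains at most $1+CnhN\le CnhN$ sample times. Consequently,

$$\sum_iR(t_i)^2\le C\sum_{N\in\mathcal N}\frac{h^{2s}}{N^2}\,N\cdot nhN\le CKnh^{2s+1}\le C.\tag{C.15}$$

*Conclusion.* Choose a small constant $c_1>0$, independent of $n$. The models $0$ and $c_1(\delta,\delta_2)$ both belong to $\mathcal F$. By (C.15), the Kullback–Leibler divergence between their data distributions is

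$$\frac{c_1^2}{2\sigma^2}\sum_iR(t_i)^2\le\frac12.$$

Their total variation distance is then at most $1/2$, by Pinsker's inequality. By (C.14), their target values differ by at least $c\rho_n$. Le Cam's two-point bound [19, Ch. 2] gives (8), and also the corresponding bound for $f_2$ at $X(w_*)$. The same argument can be centered at any model with $\|f\|_s<L$. ∎
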